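# Short proofs of $L_p$ Sobolev regularity for fractional heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Grubb's regularity theorems for the nonlocal heat equation
$$Pu+\partial_tu=f(x,t),\qquad x\in\Omega\subset\mathbb R^n,\ t\in I\subset\mathbb R.\tag{$*$}$$

1) When $P$ is a strongly elliptic pseudodifferential operator ($\psi$do) of order $d>0$, solutions gain $d$ derivatives in $x$ and one in $t$. This holds globally and locally, in the anisotropic Bessel-potential and Besov spaces of all real orders, for $1<p<\infty$. Our proof needs no symbol calculus on $\mathbb R^{n+1}$. It compares $P+\partial_t$ with one constant-coefficient operator through a finite geometric series, using only the Marcinkiewicz multiplier theorem and textbook facts on $\psi$do's on $\mathbb R^n$.

2) When $P$ generates a symmetric stable process with smooth kernel and $\Omega$ is smooth and bounded, the Dirichlet problem for $(*)$ has maximal $L_p$-regularity. We deduce this from the stationary theory by an energy identity of Egert, Giesselmann and Hoffmann and a pointwise inequality.

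## 0. Introduction

Consider the evolution equation
$$Pu(x,t)+\partial_tu(x,t)=f(x,t)\ \text{ on }\Omega\times I,\qquad \Omega\subset\mathbb R^n\text{ open},\quad I=\,]0,T[\,,\tag{0.1}$$
with $P$ acting in $x$. Its $L_p$-theory is classical for differential operators [LSU68], and $\psi$do's of integer order were treated in [G95]. For generators of stable processes there are Hölder estimates by Fernández-Real and Ros-Oton [FR17], and for $(-\Delta)^a$ there are local $L_p$-estimates by Biccari, Warma and Zuazua [BWZ17].

The sharp $L_p$-result for arbitrary positive order is the main theorem of Grubb [G18]. It is stated in the spaces $H_p^{(s,s/d)}$ of distributions on $\mathbb R^n\times\mathbb R$ with $s$ derivatives in $x$ and $s/d$ in $t$, defined in (2.1) below.

**Theorem 0.1.** *Let $P$ be a classical strongly elliptic $\psi$do on $\mathbb R^n$ of order $d>0$, and let $s\in\mathbb R$, $1<p<\infty$. Then $P+\partial_t$ is bounded from $H_p^{(s+d,s/d+1)}$ to $H_p^{(s,s/d)}$, and the following holds.*

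*$1^\circ$ If $u\in H_p^{(r,r/d)}$ for some $r\in\mathbb R$ (for instance if $u\in\mathcal E'(\mathbb R^{n+1})$ or $u\in L_p(\mathbb R,\mathcal E'(\mathbb R^n))$), then*
$$(P+\partial_t)u\in H_p^{(s,s/d)}\implies u\in H_p^{(s+d,s/d+1)}.$$

*$2^\circ$ If $u\in H_p^{(s,s/d)}$ and $\Sigma\subset\mathbb R^{n+1}$ is open, then*
$$(P+\partial_t)u|_\Sigma\in H_{p,\mathrm{loc}}^{(s,s/d)}(\Sigma)\implies u|_\Sigma\in H_{p,\mathrm{loc}}^{(s+d,s/d+1)}(\Sigma).$$

*The same statements hold in the Besov spaces $B_p^{(s,s/d)}$.*

The difficulty is that $p(x,\xi)+i\tau$, where $p(x,\xi)$ is the symbol of $P$, is not a standard symbol on $\mathbb R^{n+1}$. In [G18] this is overcome with symbol classes of finite "regularity number". Their composition rules and parametrix construction are adapted from [G96], and their $L_p$-boundedness comes from Yamazaki's theorem [Y84]. The later work of Abels and Grubb [AG25] relies on the same strategy for interior regularity. Other routes to maximal regularity for $\psi$do's go through $\mathcal R$-bounded symbols [DK07] or a bounded $H^\infty$-calculus [DSS09].

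We use none of these tools. For suitable constants $\lambda$ and $M$, strong ellipticity gives
$$p(x,\xi)+\lambda=\ell(\xi)\bigl(1-b(x,\xi)\bigr),\qquad \ell=M\langle\xi\rangle^d,\qquad \sup|b|<1,$$
and therefore
$$\frac1{p(x,\xi)+\lambda+i\tau}=\frac1{\ell+i\tau}\sum_{j\ge0}\Bigl(\frac{\ell}{\ell+i\tau}\Bigr)^{j}\,b(x,\xi)^j .$$
Each term is a Fourier multiplier times an ordinary symbol on $\mathbb R^n$. The operator norms of the powers of the multiplier grow polynomially in $j$, while those of $\operatorname{OP}(b^j)$ decay exponentially. So a finite part of the series serves as a parametrix, and checking this is a telescoping sum.

The play of polynomial growth against exponential decay is borrowed from Iwaniec's treatment of the Beltrami operator [I92]; see Cruz, Mateu and Orobitg [CMO13, Sect. 3] for its use in Sobolev and Besov spaces. I have not seen it applied to (0.1). The passage from $1^\circ$ to $2^\circ$ is the usual cut-off argument, as in [G18].

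The second theorem of [G18] is independent of the first. It concerns $(-\Delta)^a$, $0<a<1$, and more generally
$$Pu(x)=PV\!\int_{\mathbb R^n}\bigl(u(x)-u(x+y)\bigr)J(y)\,dy,\tag{0.2}$$
where $J$ is even, positive and smooth on $\mathbb R^n\setminus\{0\}$, and homogeneous of degree $-n-2a$.

**Theorem 0.2.** *Let $P$ be as in (0.2), let $\Omega$ be smooth and bounded, and let $1<p<\infty$. For every $f\in L_p(\Omega\times I)$, the Dirichlet problem*
$$Pu+\partial_tu=f\text{ on }\Omega\times I,\qquad u=0\text{ for }x\notin\Omega,\qquad u|_{t=0}=0\tag{0.3}$$
*has a unique solution $u\in C^0(\overline I,L_p(\Omega))$, and*
$$u\in L_p\bigl(I,H_p^{a(2a)}(\overline\Omega)\bigr)\cap H^1_p\bigl(I,L_p(\Omega)\bigr).\tag{0.4}$$
*Here $H_p^{a(2a)}(\overline\Omega)$ is the domain of the Dirichlet realization of $P$ in $L_p(\Omega)$, described in Theorem 4.1.*

The proof in [G18] combines the stationary theory of [G15, G14] with Dirichlet form theory and Lamberton's theorem [L87]. We quote the stationary theory too, and claim no simplification of it. The time-dependent part is proved directly.

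For this we use an energy identity from the recent elementary approach to maximal regularity of Egert, Giesselmann and Hoffmann [EGH26]. They estimate the resulting nonlinear form by means of subsolutions, obtaining constants of optimal growth in $p$. Here any constant will do, and one pointwise inequality suffices (Lemma 4.2).

Our proof of Theorem 0.1 $2^\circ$ needs global regularity of $u$ only in $t$. This gives the following corollary, which [G18, Cor. 0.3] has under the further restriction $s<a+1/p$.

**Corollary 0.3.** *Let $u$ be as in Theorem 0.2, and let $0<s\le 2a$. If $f\in H^{(s,s/(2a))}_{p,\mathrm{loc}}(\Omega\times I)$, then $u\in H^{(s+2a,s/(2a)+1)}_{p,\mathrm{loc}}(\Omega\times I)$.*

*Plan of the paper.* Section 1 lists the textbook facts we use, and Section 2 derives two mapping properties from them. Theorem 0.1 is proved in Section 3, with the Besov case in the Appendix. Section 4 treats the Dirichlet problem.

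## 1. Preliminaries

Let $1<p<\infty$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $H^\sigma_p(\mathbb R^n)=\langle D_x\rangle^{-\sigma}L_p(\mathbb R^n)$. The class $S^m_{1,0}$ consists of the smooth functions $q(x,\xi)$ on $\mathbb R^{2n}$ for which all the seminorms
$$|q|_{m,N}=\max_{|\alpha|+|\beta|\le N}\ \sup_{x,\xi}\ \langle\xi\rangle^{|\alpha|-m}|\partial_x^\beta\partial_\xi^\alpha q(x,\xi)|$$
are finite. The associated operator is $\operatorname{OP}(q)u=(2\pi)^{-n}\int e^{ix\cdot\xi}q(x,\xi)\hat u(\xi)\,d\xi$.

We use three standard facts. For (A) and (B) see [H85, Sect. 18.1] and [S93, Ch. VI]. Fact (C) is the Marcinkiewicz multiplier theorem [S70, Ch. IV, §6].

**(A)** For $q\in S^m_{1,0}$ and $\sigma\in\mathbb R$, $\operatorname{OP}(q)$ maps $H^{\sigma+m}_p$ to $H^\sigma_p$ with norm at most $C|q|_{m,N}$, where $C$ and $N$ do not depend on $q$.

**(B)** For $q_i\in S^{m_i}_{1,0}$, the operator $\operatorname{OP}(q_1)\operatorname{OP}(q_2)-\operatorname{OP}(q_1q_2)$ has symbol in $S^{m_1+m_2-1}_{1,0}$. If $\varphi,\chi\in C_0^\infty$ and $\chi=1$ near $\operatorname{supp}\varphi$, then $\varphi\operatorname{OP}(q_1)(1-\chi)$ has symbol in $\bigcap_mS^m_{1,0}$.

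**(C)** If $w(\eta)$ is smooth on $\mathbb R^\nu\setminus\{0\}$ and $|\eta^\alpha\partial^\alpha w|\le C_0$ for all $\alpha\in\{0,1\}^\nu$, then $w(D)$ has norm at most $C_{\nu,p}C_0$ on $L_p(\mathbb R^\nu)$.

An operator has *spatial order $m$* if it is bounded from $H_p^{\sigma+m}(\mathbb R^n)$ to $H_p^\sigma(\mathbb R^n)$ for every $\sigma$. It is *smoothing* if this holds for every $m$.

Our only assumption on $P$ in Sections 2 and 3 is that it is the sum of a smoothing operator and $\operatorname{OP}(p(x,\xi))$, where
$$p(x,\xi)\in S^d_{1,0},\qquad \operatorname{Re}p(x,\xi)+\lambda\ge c\langle\xi\rangle^d\quad\text{for some }\lambda,c>0.\tag{1.1}$$
A classical strongly elliptic symbol satisfies (1.1). Indeed, it equals $p_0(x,\xi)+O(\langle\xi\rangle^{d-1})$, with $\operatorname{Re}p_0\ge c_0|\xi|^d$ for $|\xi|\ge1$ and some $c_0>0$.

**Example 1.1.** The operator (0.2) is covered, with $d=2a$. Its symbol $p(\xi)$ is homogeneous of degree $2a$, and smooth and positive for $\xi\ne0$. Let $\chi\in C_0^\infty$ equal 1 near 0. Then $(1-\chi)p(\xi)$ satisfies (1.1), and $\operatorname{OP}(\chi p)$ is smoothing because (C) applies to $\langle\xi\rangle^N\chi p(\xi)$ for every $N$.

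## 2. Anisotropic mapping properties

Fix $d>0$, write $\eta=(\xi,\tau)$, and set
$$\kappa=(\langle\xi\rangle^{2d}+\tau^2)^{1/(2d)},\qquad X^s=H_p^{(s,s/d)}=\kappa(D)^{-s}L_p(\mathbb R^{n+1}).\tag{2.1}$$
The space $X^s_{\rm loc}(\Sigma)$ consists of the $u\in\mathcal D'(\Sigma)$ with $\psi u\in X^s$ for all $\psi\in C_0^\infty(\Sigma)$. An operator has *order $m$* if it is bounded from $X^{s+m}$ to $X^s$ for every $s$.

**Definition 2.1.** A smooth function $w(\eta)$ is *moderate* if $|\eta^\alpha\partial^\alpha w|\le C|w|$ for all $\alpha\in\{0,1\}^{n+1}$.

The functions $\langle\xi\rangle$, $\langle\tau\rangle$, $\langle\eta\rangle$ and $\tau$ are moderate. Products of moderate functions are moderate, and so is a sum $w_1+w_2$ when $|w_1|+|w_2|\le C|w_1+w_2|$.

Let $w$ be moderate without zeros, and let $\gamma$ be an integer, or any real number if $w>0$. By the chain rule, $w^{-\gamma}\eta^\alpha\partial^\alpha w^\gamma$ is a polynomial in $\gamma$ and in the bounded functions $\eta^\beta\partial^\beta w/w$, $\beta\le\alpha$. Its degree in $\gamma$ is at most $n+1$. Hence $w^\gamma$ is moderate, with
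$$|\eta^\alpha\partial^\alpha w^\gamma|\le C(1+|\gamma|)^{n+1}|w^\gamma|.\tag{2.2}$$
In particular all powers of $\kappa$ are moderate. The multipliers on $\mathbb R^{n+1}$ used below are all built by these rules. Their derivatives are polynomially bounded, so they act on $\mathcal S'$.

**Lemma 2.2.** *Let $w$ be moderate.*

*$1^\circ$ If $|w|\le C\kappa^m$, then $w(D)$ has order $m$.*

*$2^\circ$ If $0<|w|\le1$, then $\|w(D)^k\|_{X^s\to X^s}\le Ck^{n+1}$ for $k\ge1$.*

*Proof.* Fourier multipliers commute with $\kappa(D)$. So it suffices to apply (C) to the bounded moderate function $w\kappa^{-m}$ for $1^\circ$, and to $w^k$, using (2.2), for $2^\circ$. ∎

Thus $\partial_t$ has order $d$, $\langle D_x\rangle^m$ has order $m$ when $m\ge0$, and $X^s\subset X^{s'}$ when $s\ge s'$.

Since $\kappa$ lies between constant multiples of two positive powers of $\langle\eta\rangle$, the space $X^\infty=\bigcap_sX^s$ consists of the functions with all derivatives in $L_p$. It is dense in every $X^s$. An operator $Q$ of some spatial order acts on $X^\infty$, with $t$ as a parameter. It commutes with $\partial_t$ and with multiplication by functions of $t$. It also commutes with every $\langle D_t\rangle^\sigma$, since for $\sigma<0$ this is a convolution in $t$ with an $L_1$-function.

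We prove estimates and operator identities on $X^\infty$ and extend them by continuity. For $\psi$do's this extension is the usual action on distributions.

**Lemma 2.3.** *$1^\circ$ An operator $Q$ of spatial order $m\ge0$ has order $m$. When $m=0$,*
$$\|Q\|_{X^s\to X^s}\le C_s\bigl(\|Q\|_{L_p\to L_p}+\|Q\|_{H^s_p\to H^s_p}\bigr).\tag{2.3}$$
*$2^\circ$ Multiplication by $\varrho(t)\in C_0^\infty(\mathbb R)$ or by $\psi(x,t)\in C_0^\infty(\mathbb R^{n+1})$ has order 0.*

*Proof.* $1^\circ$. Writing $Q=(Q\langle D_x\rangle^{-m})\langle D_x\rangle^m$, we may assume $m=0$. Set
$$U=\langle D_x\rangle^{|s|},\qquad W=\langle D_t\rangle^{|s|/d},\qquad Q_s=\langle D_x\rangle^sQ\langle D_x\rangle^{-s}.$$
By Lemma 2.2, $U$ and $W$ have order $|s|$, and $(U+W)^{-1}$ has order $-|s|$. Moreover,
$$Q=(U+W)^{-1}(Q_sU+QW)\ \text{ if }s\ge0,\qquad Q=(UQ_s+WQ)(U+W)^{-1}\ \text{ if }s<0.$$
When these formulas are applied on $X^s$, the operators $Q_s$ and $Q$ on the right act on $X^0=L_p$. This gives (2.3).

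$2^\circ$. The same argument works with $x$ and $t$ interchanged. By (A), multiplication by a function of $x$ alone or of $t$ alone, with bounded derivatives, therefore has norm on $X^s$ at most a constant times a $C^N$-norm of the function. This covers $\varrho$. It also shows that multiplication by $e^{ix\cdot\xi}e^{it\tau}$ has norm $O(\langle\eta\rangle^{2N})$, and the claim for $\psi$ follows by Fourier inversion. ∎

In particular $H=P+\partial_t$ has order $d$, which is the first assertion of Theorem 0.1.

## 3. Parabolic regularity

Set $\delta=\min\{1,d\}$. By (1.1), the symbol $z=(p(x,\xi)+\lambda)\langle\xi\rangle^{-d}\in S^0_{1,0}$ satisfies $\operatorname{Re}z\ge c$ and $|z|\le C_0$ for some $C_0>c$. Put $M=C_0^2/c$ and $b=1-z/M\in S^0_{1,0}$. Then
$$|b|^2\le1-\frac{2c}M+\frac{C_0^2}{M^2}=1-\frac{c^2}{C_0^2}=:\theta^2,\qquad 0<\theta<1 .$$
With $\ell=M\langle\xi\rangle^d$ we have $p(x,\xi)+\lambda=\ell(1-b)$. Define
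$$L=\ell(D_x),\qquad R=(L+\partial_t)^{-1},\qquad S=LR,\qquad B_j=\operatorname{OP}(b^j).$$
The function $\ell+i\tau$ is moderate, with modulus comparable to $\kappa^d$. By Lemmas 2.2 and 2.3, $R$ has order $-d$, and $S$ and $B_j$ have order 0.

**Lemma 3.1.** *For each $k\ge1$ there are operators $K_k$ of order $-d$ and $E_k$ of order $-\delta$ such that*
$$K_kH=1-S^kB_k+E_k.\tag{3.1}$$
*Moreover, for each $s$, $\|S^kB_k\|_{X^s\to X^s}\to0$ as $k\to\infty$.*

*Proof.* We have $b^j\,p(x,\xi)=\ell b^j-\ell b^{j+1}-\lambda b^j$. By (A) and (B), the operator
$$F_j=B_jP-LB_j+LB_{j+1}$$
has spatial order $\max\{d-1,0\}=d-\delta$. By Lemma 2.3 it has order $d-\delta$. Since $B_j$ commutes with $\partial_t$,
$$B_jH=(L+\partial_t)B_j-LB_{j+1}+F_j .$$
Apply $S^jR$ to both sides:
$$S^jRB_jH=S^jB_j-S^{j+1}B_{j+1}+S^jRF_j .$$
Summing over $0\le j<k$ gives (3.1), with $K_k=\sum_{j<k}S^jRB_j$ and $E_k=\sum_{j<k}S^jRF_j$.

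For the norm, note that $0<|\ell/(\ell+i\tau)|\le1$, so $\|S^k\|\le Ck^{n+1}$ by Lemma 2.2. A derivative of $b^k$ of order at most $N$ is a sum of boundedly many terms
$$k(k-1)\cdots(k-i+1)\,b^{k-i}\,\partial^{\gamma_1}b\cdots\partial^{\gamma_i}b,\qquad i\le N.$$
Hence $|b^k|_{0,N}\le C_Nk^N\theta^k$. By (A) and (2.3), there are $C$ and $N$ independent of $k$ with
$$\|S^kB_k\|_{X^s\to X^s}\le Ck^{n+1+N}\theta^k,$$
which tends to 0. ∎

**Theorem 3.2.** *If $u\in X^r$ for some $r$ and $Hu\in X^s$, then $u\in X^{s+d}$.*

*Proof.* Suppose that $u\in X^\sigma$ with $\sigma<s+d$, and let $\sigma'=\min\{\sigma+\delta,s+d\}$. Choose $k$ so that $S^kB_k$ has norm less than 1 on both $X^\sigma$ and $X^{\sigma'}$. By (3.1),
$$(1-S^kB_k)u=K_kHu-E_ku\in X^{\sigma'}.$$
The operator $1-S^kB_k$ is surjective on $X^{\sigma'}$ and injective on the larger space $X^\sigma$. Hence $u\in X^{\sigma'}$. Finitely many such steps lead from $r$ to $s+d$. ∎

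This proves Theorem 0.1 $1^\circ$; the two instances mentioned there are checked in the Appendix. Part $2^\circ$ is the case $N=0$ of the next result.

**Theorem 3.3.** *Let $\Sigma\subset\mathbb R^{n+1}$ be open. If $\langle D_x\rangle^{-N}u\in X^s$ for some $N\ge0$ and $Hu|_\Sigma\in X^s_{\rm loc}(\Sigma)$, then $u|_\Sigma\in X^{s+d}_{\rm loc}(\Sigma)$.*

*Proof.* To begin with, $u\in X^{s-N}$. It therefore suffices to show that $u|_\Sigma\in X^\sigma_{\rm loc}(\Sigma)$ implies $u|_\Sigma\in X^{\sigma'}_{\rm loc}(\Sigma)$, where $\sigma'=\min\{\sigma+\delta,s+d\}$.

Let $\Omega'\times I'\subset\Sigma$ be an open box. Take $\varrho\in C_0^\infty(I')$ and $\varphi,\chi\in C_0^\infty(\Omega')$, with $\chi=1$ near $\operatorname{supp}\varphi$. Then
$$H(\varphi\varrho u)=\varphi\varrho\,Hu+\varphi\varrho'u+[P,\varphi]\,\chi\varrho u-\varrho\,\varphi P(1-\chi)u .$$
The first term on the right lies in $X^s$, and the second in $X^\sigma$. The third lies in $X^{\sigma+\delta-d}$, since $[P,\varphi]$ has spatial order $d-\delta\ge0$. The fourth lies in $X^s$, since $\varphi P(1-\chi)\langle D_x\rangle^N$ has spatial order 0. Here we used (A), (B) and Lemma 2.3.

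All four terms thus lie in $X^{\sigma'-d}$, and Theorem 3.2 gives $\varphi\varrho u\in X^{\sigma'}$.

Any $\psi\in C_0^\infty(\Sigma)$ is a finite sum of test functions, each supported where some such product $\varphi\varrho$ equals 1. So $\psi u\in X^{\sigma'}$ by Lemma 2.3 $2^\circ$. ∎

## 4. The Dirichlet problem

Let $P$ and $\Omega$ be as in Theorem 0.2. Functions on $\Omega$ are extended by zero, and $Av=(Pv)|_\Omega$. We write $\dot H^\sigma_q(\overline\Omega)$ for the elements of $H^\sigma_q(\mathbb R^n)$ supported in $\overline\Omega$, and $\overline H{}^\sigma_q(\Omega)$ for the restrictions to $\Omega$. The function $d_\Omega$ is smooth and positive in $\Omega$, and equals the distance to $\partial\Omega$ near the boundary.

The space $\dot H^a_2(\overline\Omega)$ consists of the $v\in L_2(\Omega)$ with $\mathfrak q(v,\bar v)<\infty$, where
$$\mathfrak q(v,g)=\tfrac12\iint_{\mathbb R^{2n}}\bigl(v(x)-v(y)\bigr)\bigl(g(x)-g(y)\bigr)J(x-y)\,dx\,dy .$$
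By Plancherel's theorem and the density of $C_0^\infty(\Omega)$,
$$\int_\Omega(Av)\,g\,dx=\mathfrak q(v,g)\qquad\text{for }v,g\in\dot H^a_2(\overline\Omega)\text{ with }Av\in L_2(\Omega).\tag{4.1}$$

We quote the stationary theory from [G15, Ths. 4.4 and 5.4]. The bijectivity is the Lax–Milgram lemma for $q=2$, and carries over to other $q$ by [G14, Th. 3.5].

**Theorem 4.1** ([G15, G14]). *For $1<q<\infty$, the Dirichlet domain*
$$D_q=\{v\in\dot H^a_q(\overline\Omega)\mid Av\in L_q(\Omega)\}$$
*is the transmission space $H_q^{a(2a)}(\overline\Omega)$, and $A\colon D_q\to L_q(\Omega)$ is a homeomorphism. The space $D_q$ contains $\dot H_q^{2a}(\overline\Omega)$ and is continuously embedded in $\dot H^a_q(\overline\Omega)$. Moreover:*

- *if $a<1/q$, it equals $\dot H_q^{2a}(\overline\Omega)$;*
- *if $a=1/q$, it lies in $\dot H_q^{2a-\varepsilon}(\overline\Omega)$ for all $\varepsilon>0$;*
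- *if $a>1/q$, it lies in $\dot H_q^{2a}(\overline\Omega)+d_\Omega^a\overline H{}^a_q(\Omega)$.*

The spaces $D_q$ decrease with $q$, so the inverses agree and define one operator $G=A^{-1}$. On $L_2(\Omega)$ it is compact, and by (4.1) it is real, symmetric and positive. By density, $\int(Gg)h=\int g\,Gh$ for $g\in L_q$ and $h\in L_{q'}$.

Let $(e_j)$ be a real orthonormal basis of $L_2(\Omega)$ with $Ae_j=\lambda_je_j$, $\lambda_j>0$, and let $V$ be its real linear span. By Sobolev embedding, for each $q$ some power $G^N$ maps $L_q$ into $L_\infty$. This has two consequences.

- The $e_j$ are bounded, and so belong to every $D_q$.
- If $g\in L_q$ is orthogonal to all $e_j$, then so is $G^Ng\in L_2$, whence $g=0$. Thus $V$ is dense in each real $L_p(\Omega)$.

For $v\in V+iV$ and $r\ge0$ write $v_r=e^{-rA}v$. This is a finite sum of bounded functions with exponentially decaying coefficients, so all differentiations and integrations below are legitimate.

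Let $p\ge2$ and $\phi(z)=|z|^{p-2}z$. Since $\phi$ is locally Lipschitz and $\phi(0)=0$, we have $\phi(v_r)\in\dot H^a_2(\overline\Omega)$.

**Lemma 4.2.** *For $p\ge2$ and $v,h\in V$,*
$$p\int_0^\infty\mathfrak q\bigl(\phi(v_r),h_r\bigr)\,dr\le(p-1)\,\|v+ih\|_{L_p(\Omega)}^p .$$

*Proof.* Let $z=\alpha+i\beta$ and $z'=\alpha'+i\beta'$ be complex numbers, and let $m=\max\{|z|,|z'|\}$. The mean value theorem gives
$$\bigl|\phi(\alpha)-\phi(\alpha')\bigr|\,|\beta-\beta'|\le\tfrac12(p-1)m^{p-2}|z-z'|^2 .$$
On the other hand, we have the familiar monotonicity identity
$$2\operatorname{Re}\bigl[(z-z')\overline{(\phi(z)-\phi(z'))}\bigr]=(|z|^{p-2}+|z'|^{p-2})|z-z'|^2+(|z|^{p-2}-|z'|^{p-2})(|z|^2-|z'|^2),$$
whose right side is at least $m^{p-2}|z-z'|^2$.

Apply both facts to the values of $z_r=v_r+ih_r$ at $x$ and $y$, and integrate against $J(x-y)$. By (4.1),
$$\mathfrak q\bigl(\phi(v_r),h_r\bigr)\le(p-1)\operatorname{Re}\mathfrak q\bigl(z_r,\overline{\phi(z_r)}\bigr)=-\frac{p-1}p\,\frac d{dr}\|z_r\|_{L_p(\Omega)}^p .$$
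Integration in $r$ completes the proof. ∎

The combination $v+ih$ also appears in [EGH26], where it is used together with Bernstein's inequality for even integers $p$.

As usual, $u\in C^0(\overline I,L_p(\Omega))$ is called a solution of (0.3) when $u(0)=0$ and
$$\frac d{dt}\int_\Omega ug+\int_\Omega u\,Ag=\int_\Omega fg\quad\text{in }\mathcal D'(I),\text{ for all }g\in D_{p'}.\tag{4.2}$$
By the symmetry of $G$, for $u$ in the class (0.4) this is equivalent to $\partial_tu+Au=f$.

*Proof of Theorem 0.2.* Taking $g=e_j$ in (4.2) gives an ordinary differential equation that determines $\int ue_j$. This proves uniqueness.

For existence we may assume $f$ real. Let $\mathcal F$ be the set of finite sums $\sum f_j(t)e_j$ with real $f_j\in C^0(\overline I)$. It is dense in each real $L_p(\Omega\times I)$, whose norm we denote by $\|\cdot\|_p$. For $f\in\mathcal F$ the solution is
$$u_f(t)=\int_0^te^{-(t-t')A}f(t')\,dt'.$$
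We claim that
$$\|Au_f\|_p\le C_p\|f\|_p\qquad\text{for }f\in\mathcal F.\tag{4.3}$$

First let $p\ge2$. The function $w(t,r)=e^{-rA}Au_f(t)$ satisfies
$$\partial_tw-\partial_rw=Ae^{-rA}f(t),\qquad w(0,r)=0.$$
Multiply by $p\,\phi(w)$ and integrate over $x\in\Omega$, $t\in I$ and $r>0$. This gives the energy identity of [EGH26]:
$$\int_0^\infty\|w(T,r)\|_{L_p(\Omega)}^p\,dr+\|Au_f\|_p^p=p\int_I\int_0^\infty\mathfrak q\bigl(\phi(w(t,r)),e^{-rA}f(t)\bigr)\,dr\,dt .$$
Apply Lemma 4.2 with $v=Au_f(t)$ and $h=\mu f(t)$, where $\mu=2^p(p-1)$. We obtain
$$\|Au_f\|_p^p\le2^{-p}\|Au_f+i\mu f\|_p^p.$$
Hence $\|Au_f\|_p\le\frac12\|Au_f\|_p+\frac12\mu\|f\|_p$, which is (4.3) with $C_p=\mu$.

Now let $p<2$, and write $\check g(t)=g(T-t)$. For $f,g\in\mathcal F$, Fubini's theorem and the symmetry of $A$ give
$$\int_{\Omega\times I}(Au_f)\,g=\int_{\Omega\times I}\check f\,Au_{\check g}.$$
So (4.3) for $p$ follows from (4.3) for $p'$.

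Finally, approximate a general $f$ in $L_p(\Omega\times I)$ by $f_m\in\mathcal F$. By (4.3), both $Au_{f_m}$ and $\partial_tu_{f_m}=f_m-Au_{f_m}$ converge in $L_p(\Omega\times I)$. By Theorem 4.1 and the initial condition, $u_{f_m}$ converges in the space (0.4), and hence in $C^0(\overline I,L_p(\Omega))$. The limit solves (0.3). ∎

*Proof of Corollary 0.3.* Here $d=2a$. Let $\varrho\in C_0^\infty(I)$ equal 1 on an open interval $I'$, and put $v=\varrho u$. Both $v$ and $\partial_tv$ belong to $L_p(\mathbb R^{n+1})$, so $(L+\partial_t)\langle D_x\rangle^{-d}v\in X^0$. Applying $R$ gives $\langle D_x\rangle^{-d}v\in X^d\subset X^s$. Since $Hv=f$ on $\Omega\times I'$, Theorem 3.3 applies there. As $I'\Subset I$ is arbitrary, the corollary follows. ∎

## Appendix. Embeddings and Besov spaces

*The instances in Theorem 0.1 $1^\circ$.* A distribution in $\mathcal E'(\mathbb R^{n+1})$ lies in $H_p^{-N}(\mathbb R^{n+1})$ for some $N\ge0$. Since $\langle\eta\rangle\le C\kappa^{\max\{1,d\}}$, Lemma 2.2 places it in $X^{-N\max\{1,d\}}$.

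As in [G18], $u\in L_p(\mathbb R,\mathcal E'(\mathbb R^n))$ is understood to entail $u\in L_p(\mathbb R,H_p^{-N}(\mathbb R^n))$ for some $N\ge0$. This space equals $\langle D_x\rangle^NX^0$ and is contained in $X^{-N}$.

*Besov spaces.* The anisotropic Besov spaces are the real interpolation spaces
$$Y^s=B_p^{(s,s/d)}=(X^{s-1},X^{s+1})_{1/2,p};$$
see [G66] and [ST87] for the equivalent descriptions. They decrease with $s$, and $\bigcup_sY^s=\bigcup_sX^s$.

By interpolation, every operator of order $m$ is bounded from $Y^{s+m}$ to $Y^s$, and $\|S^kB_k\|_{Y^s\to Y^s}\to0$. The proofs of Theorems 3.2 and 3.3 use no other properties of the spaces, so they apply verbatim with $Y$ in place of $X$. This completes the proof of Theorem 0.1.

## References

[AG25] H. Abels and G. Grubb, Maximal $L_p$-regularity for $x$-dependent fractional heat equations with Dirichlet conditions, *Math. Ann.* 391 (2025), 3295–3331.

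[BWZ17] U. Biccari, M. Warma and E. Zuazua, Local regularity for fractional heat equations, arXiv:1704.07562.

[CMO13] V. Cruz, J. Mateu and J. Orobitg, Beltrami equation with coefficient in Sobolev and Besov spaces, *Canad. J. Math.* 65 (2013); arXiv:1204.3794.

[DK07] R. Denk and T. Krainer, $\mathcal R$-boundedness, pseudodifferential operators, and maximal regularity for some classes of partial differential operators, *Manuscripta Math.* 124 (2007), 319–342.

[DSS09] R. Denk, J. Saal and J. Seiler, Bounded $H^\infty$-calculus for pseudodifferential Douglis–Nirenberg systems of mild regularity, *Math. Nachr.* 282 (2009), 386–407.

[EGH26] M. Egert, J. Giesselmann and M. Hoffmann, Quantitative maximal $L^p$-regularity for generators of real contraction semigroups, arXiv:2610.23357.

[FR17] X. Fernández-Real and X. Ros-Oton, Regularity theory for general stable operators: parabolic equations, *J. Funct. Anal.* 272 (2017), 4165–4221.

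[G66] P. Grisvard, Commutativité de deux foncteurs d'interpolation et applications, *J. Math. Pures Appl.* 45 (1966), 143–290.

[G95] G. Grubb, Parameter-elliptic and parabolic pseudodifferential boundary problems in global $L_p$ Sobolev spaces, *Math. Z.* 218 (1995), 43–90.

[G96] G. Grubb, *Functional calculus of pseudodifferential boundary problems*, 2nd ed., Birkhäuser, 1996.

[G14] G. Grubb, Local and nonlocal boundary conditions for $\mu$-transmission and fractional elliptic pseudodifferential operators, *Anal. PDE* 7 (2014), 1649–1682.

[G15] G. Grubb, Fractional Laplacians on domains, a development of Hörmander's theory of $\mu$-transmission pseudodifferential operators, *Adv. Math.* 268 (2015), 478–528.

[G18] G. Grubb, Regularity in $L_p$ Sobolev spaces of solutions to fractional heat equations, *J. Funct. Anal.* 274 (2018), 2634–2660. Statements are cited from arXiv:1706.06058.

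[H85] L. Hörmander, *The analysis of linear partial differential operators III*, Springer, 1985.

[I92] T. Iwaniec, $L^p$-theory of quasiregular mappings, in *Quasiconformal space mappings*, Lecture Notes in Math. 1508, Springer, 1992, 39–64.

[LSU68] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Uraltseva, *Linear and quasilinear equations of parabolic type*, Amer. Math. Soc., 1968.

[L87] D. Lamberton, Équations d'évolution linéaires associées à des semi-groupes de contractions dans les espaces $L^p$, *J. Funct. Anal.* 72 (1987), 252–262.

[ST87] H.-J. Schmeisser and H. Triebel, *Topics in Fourier analysis and function spaces*, Wiley, 1987.

[S70] E. M. Stein, *Singular integrals and differentiability properties of functions*, Princeton Univ. Press, 1970.

[S93] E. M. Stein, *Harmonic analysis*, Princeton Univ. Press, 1993.

[Y84] M. Yamazaki, The $L^p$-boundedness of pseudodifferential operators satisfying estimates of parabolic type and product type, *Proc. Japan Acad. Ser. A* 60 (1984), 279–282.
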